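# Bubbles and Efficiency in Tirole's (1985) Model with Aggregate Risk

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the equilibria of Tirole's (1985) model with capital and a dividend-paying asset when technology, preferences, and dividends are subject to aggregate shocks. Let $G$ and $G_d<G$ be the growth rates of the economy and of dividends, and let $R$ be the long-maturity bond yield in the economy without the asset. Under a stochastic version of Diamond's stability condition, and for any degree of risk aversion, we prove the following. (i) If $R\ge G$, every equilibrium is conditionally Pareto efficient. (ii) If $G_d<R<G$, an equilibrium is efficient if and only if its bubble persists along every history on which capital does not collapse. (iii) If $R\le G_d$, every equilibrium has both properties. An efficient equilibrium always exists. Under a gross substitutes condition it is unique, it has the highest asset price, and outside case (ii) it is the only equilibrium. With high risk aversion, bubbles can arise even though the economy without the asset is efficient.

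## 1 Introduction

Tirole (1985) added a long-lived asset to the overlapping generations (OLG) growth model of Diamond (1965) and made two claims. Write $G$ for the growth rate of the economy, $G_d<G$ for that of dividends, and $R$ for the long-run interest rate without the asset. His Proposition 1 sorts economies into three regimes:

- (a) when $R>G$, the only equilibrium is bubbleless;
- (b) when $G_d<R<G$, a bubbleless equilibrium coexists with a continuum of bubbly ones;
- (c) when $R<G_d$, the only equilibrium is bubbly.

His Proposition 2 says that when $R<G$, an equilibrium is efficient exactly when its bubble does not vanish relative to the economy. Together, the two claims say that the asset can cure dynamic inefficiency and that exactly one equilibrium does so.

Pham and Toda (2026) discovered that Proposition 1 overlooks equilibria in which capital collapses to zero. Pham and Toda (2025) then gave a correct global classification for economies in which saving increases with the interest rate. Both papers are deterministic, and neither treats welfare.

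The main use of the model, however, is to assess economies in which the safe rate is below the growth rate and the return to capital is above it (Abel et al., 1989; Blanchard, 2019). For such economies it is not even clear which rate should play the role of $R$. Nor is the usual phase diagram available. The unknown is now a price at every node of an event tree, the equilibrium set can be infinite-dimensional, and a change in the asset's payoff in one state moves the prices of all states.

This paper proves both of Tirole's propositions, corrected for capital collapse, under aggregate risk. The right choice of $R$ is the yield on very long zero-coupon bonds in the stochastic Diamond economy. Theorem 1 restricts neither risk aversion nor the elasticity of intertemporal substitution (EIS), allows any initial capital, and covers the boundary cases $R=G$ and $R=G_d$. It shows that an efficient equilibrium always exists and identifies all efficient equilibria. When dividends are too small to cause a collapse, it also shows that bubbles are necessary if and only if $R\le G_d$. Theorem 2 adds a gross substitutes condition and recovers Tirole's uniqueness statements. Initial prices then form a compact interval, and its upper endpoint gives the only efficient equilibrium.

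The proof of Theorem 1 replaces the phase diagram with one inequality. In any equilibrium, the prices of suitably weighted zero-coupon claims obey the same scalar recursion as in the Diamond economy, up to an error bounded by a multiple of the *current* asset price. The bound holds at every maturity, however large the bubble later becomes. Efficiency, existence, and bubble necessity all follow from this recursion.

Section 4 verifies the assumptions for Cobb–Douglas technology and Epstein–Zin preferences. It shows that $R$ cannot be replaced by the short safe rate or by the return to capital. It also shows that with unit EIS and high risk aversion, bubbles can exist when $R>G$. Theorem 2 therefore needs a restriction on risk aversion.

The closest work with risk is Barbie and Hillebrand (2018). They use monotone methods to construct a bubbly Markov equilibrium for an intrinsically worthless asset whenever the stochastic Diamond equilibrium is inefficient. Our proof of Theorem 2 borrows their idea of iterating on monotone price functions. We allow dividends and non-Markov equilibria, we dispense with monotonicity in Theorem 1, and we determine which equilibria are efficient. We know of no earlier proof that the asset restores efficiency in this class of economies, or that only one equilibrium does so.

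Efficiency tests for a *given* equilibrium go back to Cass (1972) and Balasko and Shell (1980). Stochastic versions include Chattopadhyay and Gottardi (1999), and tests based on a dominant root include Aiyagari and Peled (1991) and Bloise and Reichlin (2023). We show that a single root, computed in the economy without the asset, classifies all equilibria of the economy with it. The pricing eigenfunction we use is of the kind studied by Hansen and Scheinkman (2009). Abel and Panageas (2025) study balanced growth with debt rollover under depreciation shocks.

Without risk, Hirano and Toda (2025a) prove bubble necessity, and our proof of case (c) follows their idea that a small price would imply an infinite present value. Bosi, Le Van, and Pham (2025) point out that Tirole gave no formal proof of his Proposition 2, and they supply one for deterministic exchange economies. See also Hirano and Toda (2025b).

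## 2 Model

### 2.1 The economy

**Uncertainty.** At each date the state lies in a finite set $Z$, and every state can follow every state. A *node* $n=(z_0,\dots,z_t)$ has date $|n|=t$, current state $z_n$, and successors $ns$ for $s\in Z$. The root is denoted by $0$. A *history* is an infinite path from the root. Some states may be pure sunspots.

**Production.** The generation born at date $t$ has size $G^t$, lives for two dates, and supplies one unit of labor when young. Output in state $z$, including undepreciated capital, is $F_z(K,L)$ and has constant returns to scale. We divide all date-$t$ aggregates by $G^t$. Let $i_n$ be investment at $n$, and let $k_{ns}=i_n$ be the capital carried into each successor, with $k_0>0$ given. Put
$$f_z(k)=F_z(k/G,1),\qquad r_z=f_z',\qquad w_z(k)=f_z(k)-kf_z'(k).$$
Then $w_z$ is the wage and $Gr_z$ is the gross return to capital. Write $\bar f=\max_zf_z$, $\underline w=\min_zw_z$, and $\underline r=\min_zr_z$.

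**Assumption 1.** Each $f_z:[0,\infty)\to[0,\infty)$ is continuous and is $C^2$ on $(0,\infty)$, with $f_z'>0>f_z''$, $f_z'(0)=\infty$, and $f_z'(\infty)<1$. Moreover, $\limsup_{k\to0}\bar f(k)/\underline w(k)<\infty$.

The last condition keeps the labor share away from zero at low capital.

**Agents.** An agent born in state $z$ has utility $U_z(y,c)$. Here $y$ is consumption when young and $c=(c_s)_{s\in Z}$ is detrended consumption when old. Probabilities are built into $U_z$. The marginal rates of substitution are
$$m_{zs}(y,c)=\frac{\partial U_z/\partial c_s}{\partial U_z/\partial y}.$$

**Assumption 2.** Each $U_z$ is $C^2$ on the positive orthant, with positive partial derivatives and a negative definite Hessian. In addition:

1. $m_{zs}(y,c)\to0$ as $y\to0$, uniformly for $c$ in compact subsets of the positive orthant.
2. For each $L>0$, $\sum_sm_{zs}(y,c)$ is bounded away from zero on $\{y\le L,\ \max_sc_s\le Ly\}$.

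These conditions say that consumption is essential at both ages. They do not make saving monotone in returns.

**Asset.** The initial old own a long-lived asset in unit supply, with detrended price $p_n\ge0$ and dividend $d_n\ge0$. Dividends may depend on the whole past.

**Assumption 3.** There are $\lambda=G_d/G\in[0,1)$ and $0<\underline d\le\bar d$ such that $\underline d\lambda^{|n|}\le d_n\le\bar d\lambda^{|n|}$ for all $n\ne0$.

The case $\lambda=0$ is the pure bubble model.

### 2.2 Equilibrium system

The old at node $ns$ consume
$$c_{ns}=i_nr_s(i_n)+p_{ns}+d_{ns}.\tag{2.1}$$
Put $m_{ns}=m_{z_ns}(y_n,(c_{ns'})_{s'})$. By concavity, optimization and market clearing reduce to the following system.

**Definition 1.** An *equilibrium* is a process $(y_n,i_n,p_n)$, with $y_n,i_n>0$ and $p_n\ge0$, such that at every node
$$y_n+i_n+p_n=w_{z_n}(k_n),\qquad \sum_sm_{ns}r_s(i_n)=1,\qquad p_n=\sum_sm_{ns}(p_{ns}+d_{ns}).\tag{2.2}$$

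Only one type of agent saves at each node. Arrow securities in zero net supply would therefore not be traded, and the $m_{ns}$ are their detrended prices. For a process $\varphi$, define
$$\langle\varphi\rangle_{n,0}=\varphi_n,\qquad\langle\varphi\rangle_{n,j+1}=\sum_sm_{ns}\langle\varphi\rangle_{ns,j}.$$
This is the value at $n$ of receiving $\varphi$ exactly $j$ dates later. By (2.2),
$$\langle p\rangle_{n,j}\le p_n.\tag{2.3}$$
The *fundamental value* is $v_n=\sum_{j\ge1}\langle d\rangle_{n,j}$. The *bubble* is $b_n=p_n-v_n=\lim_j\langle p\rangle_{n,j}\ge0$, and it satisfies $b_n=\sum_sm_{ns}b_{ns}$. An equilibrium is *bubbly* if $b_0>0$. Otherwise it is *bubbleless*, and then $b\equiv0$.

**Definition 2.** An allocation with positive consumption and nonnegative investment is *feasible* if it starts from $k_0$ and $y_n+c_n+i_n\le f_{z_n}(k_n)+d_n$ at every node. An equilibrium is *efficient* if no feasible allocation makes the initial old and the agents born at every node at least as well off, and one of them better off.

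This is the usual notion of conditional Pareto efficiency.

Fix $K\ge k_0$ with $\bar f(K)\le K$. In equilibrium, $y_n+i_n+p_n\le K$ at every node. Given $\kappa>0$, let $T_0$ be the first date with $\bar d\lambda^{T_0+1}\le\bar f(\kappa)$. Call a node *regular* if $|n|\ge T_0$ and $k_n>\kappa$.

**Proposition 2.1 (Survival or collapse).** *Under Assumptions 1–3 there is $\kappa\in(0,K)$, independent of dividends and satisfying $\underline r(\kappa)\ge2$, for which the following hold in every equilibrium.*

1. *Successors of regular nodes are regular.*
2. *Along a history with no regular node, $k_t\to0$.*
3. *If*
$$\bar d\lambda\le\bar f(\min\{k_0,\kappa\}),\tag{2.4}$$
*then all nodes are regular from some date on, and this date does not depend on the equilibrium.*

We say that capital *survives* on a history that contains a regular node, and that it *collapses* otherwise. Condition (2.4) holds for pure bubbles and for small dividends. Without it, collapse can occur (Pham and Toda, 2025, Theorem 4).

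**Definition 3.** The bubble *persists* if $\liminf_tb_t>0$ along every history on which capital survives.

The condition is vacuous if capital collapses on all histories.

### 2.3 The long-term interest rate

Without the asset, investment solves $E_z(k,i)=1$, where
$$E_z(k,i)=\sum_sm_{zs}\big(w_z(k)-i,\ (ir_{s'}(i))_{s'}\big)\,r_s(i).$$

**Assumption 4 (Diamond stability).** For each $(k,z)$, the equation $E_z(k,i)=1$ has a unique solution $i=g_z(k)\in(0,w_z(k))$, and $\partial E_z/\partial i\ne0$ there. For each compact interval in $(0,\infty)$ there are $C$ and $\chi<1$ such that every composition of $t$ of the maps $g_z$ has derivative at most $C\chi^t$ in absolute value on that interval.

Tirole also assumes that the Diamond economy is stable. Let $m^*_{zs}(k)$ be its state prices, and define
$$(\mathcal L\varphi)(k,z)=\sum_sm^*_{zs}(k)\,\varphi(g_z(k),s),\qquad B_T=\mathcal L^T1.$$
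A bond that pays one unit of the good after $T$ dates costs $G^{-T}B_T(k,z)$.

**Proposition 2.2 (Long-term yield).** *Under Assumptions 1, 2, and 4, the limit $\rho=\lim_TB_T(k,z)^{1/T}\in(0,\infty)$ exists and does not depend on $(k,z)$. There is a Lipschitz function $h:[\kappa,K]\times Z\to(0,\infty)$ with $\mathcal Lh=\rho h$.*

We define
$$R=G/\rho=\lim_{T\to\infty}\big(G^{-T}B_T\big)^{-1/T}.$$
This number depends on neither dividends nor initial conditions. Without risk, it is the steady-state interest rate.

## 3 Global characterization of equilibria

### 3.1 Arbitrary risk aversion

Write $h_n=h(k_n,z_n)$ at regular nodes. The next lemma links every equilibrium to the Diamond economy.

**Lemma 3.1.** *Under Assumptions 1–4 there is $C_0>0$ such that, in every equilibrium, at every regular node $n$, and for all $j\ge0$,*
$$\big|\langle h\rangle_{n,j+1}-\rho\langle h\rangle_{n,j}\big|\le C_0\,p_n.\tag{3.1}$$

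Future asset prices may be large and may move interest rates far from their Diamond values. By (2.3), however, their present value cannot exceed $p_n$. This is why only the current price appears in (3.1).

**Theorem 1 (Trichotomy under aggregate risk).** *Suppose Assumptions 1–4 hold. Then an efficient equilibrium exists, and the following statements are true.*

**(a)** *If $R\ge G$, every equilibrium is efficient, and a bubbleless equilibrium exists.*

**(b)** *If $G_d<R<G$, an equilibrium is efficient if and only if its bubble persists, and a bubbleless equilibrium exists. If (2.4) also holds, then for every large $t$ there is a nonempty open interval $J_t$ with the following property: any assignment of prices in $J_t$ to the date-$t$ nodes is attained by a bubbly, inefficient equilibrium.*

**(c)** *If $R\le G_d$, then every equilibrium is efficient and its bubble persists. An equilibrium is bubbleless if and only if capital collapses on all of its histories.*

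**Corollary 1.** *Suppose Assumptions 1–4 and (2.4) hold. Then all equilibria are bubbly if and only if $R\le G_d$. An inefficient equilibrium exists if and only if $G_d<R<G$.*

**Remark 1.** Persistence concerns every history, including those of probability zero. The proof shows that when $R<G$ there is $\epsilon>0$ such that an equilibrium is efficient exactly when $p_n\ge\epsilon h_n$ at all regular nodes. Whenever this fails, transfers proportional to $(\epsilon h_n-p_n)^+$ from young to old give a Pareto improvement. When $|Z|\ge2$, part (b) shows that the indeterminacy is infinite-dimensional.

**Remark 2.** If the labor force grows at a state-dependent rate $G_s$, detrending gives the same system with $f_s(k)=F_s(k/G_s,1)$. The proofs use only this system. All results therefore hold with $1/\rho$ in place of $R/G$ and $\lambda$ in place of $G_d/G$. In that case $\rho$ is a growth-adjusted root, as in Bloise and Reichlin (2023).

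**Remark 3.** Our results do not contain those of Pham and Toda (2025), who allow several Diamond steady states, irregular dividends, and a vanishing labor share. But without some stability condition, an efficient equilibrium need not exist.

To see this, take $|Z|=1$, log utility, and no dividends. Let $k'<k''$ be adjacent Diamond steady states with $g(k)<k$ between them and $r(k')>1>r(k'')$. Start at $k_0=k''$. Any $p_0>0$ pushes capital below $k''$, so that $\limsup_tk_t\le k'$ and the detrended price explodes. The only equilibrium therefore stays at $k''$, and it is inefficient.

### 3.2 Uniqueness

For probabilities $\pi_{zs}>0$, let $\mu_z(c)=(\sum_s\pi_{zs}c_s^{1-\gamma})^{1/(1-\gamma)}$, which is the geometric mean when $\gamma=1$.

**Assumption 5 (Gross substitutes).** Up to an increasing transformation, $U_z(y,c)=u_z(y)+V_z(\mu_z(c))$, where $u_z',V_z'>0>u_z''$ and
$$0\le\gamma\le-\mu V_z''(\mu)/V_z'(\mu)\le1\quad\text{for all }\mu>0.$$

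This covers expected power utility with risk aversion at most one. When $|Z|=1$ we may take $\gamma=0$, which gives the curvature condition in Lemma 2.3 of Pham and Toda (2025). No further restriction on technology is needed.

**Theorem 2 (Uniqueness of the efficient equilibrium).** *Suppose Assumptions 1–5 hold. The equilibrium initial prices form a compact interval $[\underline p_0,\bar p_0]$. Each endpoint belongs to exactly one equilibrium, called the lower and the upper equilibrium respectively. The upper equilibrium is the only efficient one. Exactly one of the following cases occurs.*

1. *(No bubble) Either $R\ge G$, or capital collapses on all histories of the lower equilibrium. The equilibrium is unique and bubbleless.*
2. *(Bubble necessity) $R\le G_d$, and capital survives on some history of the lower equilibrium. The equilibrium is unique and bubbly.*
3. *(Indeterminacy) $G_d<R<G$, and capital survives on some history of the lower equilibrium. Then $\underline p_0<\bar p_0$, and the lower equilibrium is the only bubbleless one.*

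*Finally, suppose $R<G$. Let $P^*(k,z)>0$ be the initial price in the efficient equilibrium of the economy without dividends that starts from $(k,z)$. In the efficient equilibrium with dividends, $p_n-P^*(k_n,z_n)\to0$ as $|n|\to\infty$, uniformly over regular nodes.*

Under (2.4), the three cases are simply $R\ge G$, $R\le G_d$, and $G_d<R<G$. The function $P^*$ is the stochastic counterpart of Tirole's bubbly steady state. In the pure bubble model, Theorem 2 says that bubbles are possible exactly when the Diamond equilibrium is inefficient, and that exactly one bubbly equilibrium then restores efficiency.

## 4 Analytical examples

Let $f_z(k)=A_zk^\alpha+a_zk$, with $A_z>0$, $\alpha\in(0,1)$, and $a_z\in[0,1)$. Let preferences be Epstein–Zin, with any risk aversion $\gamma>0$ and any EIS $\psi>0$:
$$U_z=\frac1{1-1/\psi}\log\Big[(1-\beta_z)y^{1-1/\psi}+\beta_z\mu_z(c)^{1-1/\psi}\Big],\qquad\beta_z\in(0,1).$$
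The case $\psi=1$ is defined by the usual limit.

**Lemma 4.1.** *This economy satisfies Assumptions 1, 2, and 4. It satisfies Assumption 5 if $\gamma\le1/\psi\le1$.*

*Proof.* Assumptions 1 and 5 are immediate. The function $e^{U_z}$ is concave and homogeneous of degree one, and its Hessian is singular only along rays. Hence $U_z$ has a negative definite Hessian. Also,
$$m_{zs}=\frac{\beta_z}{1-\beta_z}(y/\mu_z)^{1/\psi}\,\pi_{zs}(c_s/\mu_z)^{-\gamma}.$$
The power mean inequality gives $\sum_s\pi_{zs}(c_s/\mu_z)^{-\gamma}\ge1$, and Assumption 2 follows.

With $y=w_z(k)-i$, we have
$$\psi\log E_z=\text{const}+\log y-\log i+(\psi-1)\log\mu_z(r(i)).$$
The elasticity of $\mu_z(r(i))$ lies in $[\alpha-1,0)$. So the derivative of the right side with respect to $\log i$ is at most $-(i/y+\chi_0)$, where $\chi_0=\min\{1,\alpha+\psi(1-\alpha)\}>\alpha$. The root $g_z(k)$ therefore exists, is unique, and is nondegenerate.

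The derivative with respect to $\log k$ is $\alpha(1+i/y)$. Hence the elasticity of $g_z$ lies in $(0,\alpha/\chi_0]$, and each $g_z$ is a contraction in $\log k$. Orbits of a compact interval then stay in a compact subset of $(0,\infty)$, which gives Assumption 4. ∎

In the examples below, $\psi=1$, so the young save $\beta_zw_z(k)$.

### 4.1 The threshold is not the short rate

**Example 1.** Let $a_z=0$ and $\beta_z=\beta$. Then $\sum_sm^*_{zs}f_s(i)=i/\alpha=\beta(1-\alpha)f_z(k)/\alpha$. Output is thus an eigenfunction of $\mathcal L$, and
$$R=\frac{G\alpha}{\beta(1-\alpha)},$$
whatever the shocks and the risk aversion. The short safe rate, in contrast, approaches the worst return to capital as $\gamma\to\infty$. It can be low on average while $R>G$, a point familiar from Blanchard and Weil (2001).

### 4.2 The threshold is not the return to capital

Suppose that shocks are i.i.d. and that $\beta_zA_z$ does not depend on $z$. Diamond capital is then deterministic and converges to some $k^*$, so
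$$\frac RG=\frac{\sum_s\pi_sr_s(k^*)^{1-\gamma}}{\sum_s\pi_sr_s(k^*)^{-\gamma}}.\tag{4.1}$$

**Example 2.** Let only depreciation be random, as in Abel and Panageas (2025). Choose parameters with $\min_sr_s(k^*)<1$ and $\sum_s\pi_s\log r_s(k^*)>0$. The return to capital in the Diamond economy then exceeds $G$ even in geometric mean. For large $\gamma$, however, (4.1) gives $R<G$. By Corollary 1, an asset with small dividends growing at a rate $G_d\in[R,G)$ has a bubble in every equilibrium.

### 4.3 Bubbles in an efficient economy

**Example 3.** Let $G=1$, $d\equiv0$, $\alpha=1/100$, and $\gamma\ge7$. There are two i.i.d. states, with
$$(A_H,a_H,\beta_H)=(200,\,0,\,1/198),\qquad(A_L,a_L,\beta_L)=(2,\,22/25,\,50/99).$$
Saving equals $k^\alpha$ in both states, so $k^*=1$. Consider constant capital $k$ and the constant price $p=k^\alpha-k$. Putting $\eta=k^{1-\alpha}\in(0,1]$, we have
$$r_H=\frac2\eta,\qquad r_L=\frac{22}{25}+\frac1{50\eta},\qquad\frac{c_H}{c_L}=\frac{50(3-\eta)}{51-6\eta}.$$
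For $\eta<1$, this is a bubbly equilibrium exactly when $\sum_s\pi_sc_s^{-\gamma}(r_s-1)=0$, that is, when
$$\frac{\pi_H}{\pi_L}=\Lambda(\eta):=\Big(\frac{c_H}{c_L}\Big)^\gamma\frac{1-r_L}{r_H-1}.$$
By (4.1), $R>G$ exactly when $\pi_H/\pi_L>\Lambda(1)$. Now $\Lambda(1/6)=0$ and
$$\frac{\Lambda(4/5)}{\Lambda(1)}=\frac{19}{30}\Big(\frac{15}{14}\Big)^\gamma>1.$$
Choose $\pi_H/\pi_L$ strictly between $\Lambda(1)$ and $\Lambda(4/5)$. Then $R>G$, and yet there are at least two bubbly steady states. Starting from either one, the economy has both a bubbly and a bubbleless equilibrium, and both are efficient by Theorem 1(a).

## Appendix A Proof of §2 results

Throughout, $C$ denotes a constant that may change from line to line but does not depend on the node, the horizon, or the equilibrium.

Call $(y,i,p,x)$, with $x\in\mathbb R_+^Z$, a *temporary equilibrium* at $(k,z)$ if (2.1) and (2.2) hold with $x_s$ in place of $p_{ns}+d_{ns}$. Its state prices satisfy
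$$\sum_sm_s\le1/\underline r(i),\qquad i+p=\sum_sm_sc_s.\tag{A.1}$$

A *$T$-equilibrium* satisfies (2.2) at dates $t<T$ and has $p_n=\xi_nw_{z_n}(k_n)$ at date $T$, for some *terminal shares* $\xi_n\in[0,1]$. Every equilibrium and every $(T+1)$-equilibrium restricts to a $T$-equilibrium. The proofs of Proposition 2.1(1) and (3), Lemma 3.1, and Lemma B.1 also apply to $T$-equilibria up to their horizon.

### A.1 Proof of Proposition 2.1

**Lemma A.1.** *For every sufficiently small $\kappa>0$ and every $\ell\in(0,\kappa]$, a temporary equilibrium with $k\in[\ell,K]$ and $x_s\le w_s(i)+\bar f(\ell)$ for all $s$ has $i>2\ell$.*

*Proof.* Let $L_0=\sup_{0<k\le K}\bar f(k)/\underline w(k)<\infty$. Let $m_0>0$ be the lower bound in Assumption 2(2) for $L=\max\{6L_0,K\}$. Take $\kappa<K/2$ with $\underline r(2\kappa)>\max\{6L_0,1/m_0,2\}$.

Suppose $i\le2\ell$. Then $c_s\le f_s(i)+\bar f(\ell)\le3\bar f(\ell)\le3L_0\underline w(\ell)$. By (A.1), $i+p\le\underline w(\ell)/2$, so $y\ge\underline w(\ell)/2$ and $c_s\le Ly$. Hence $\sum_sm_s\ge m_0$, which contradicts (A.1). ∎

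Fix such a $\kappa$. Call $n$ *safe* if $\bar d\lambda^{|n|+1}\le\bar f(\min\{k_n,\kappa\})$. Regular nodes are safe, and safe nodes have $|n|\ge T_0$. Since $p_{ns}\le w_s(i_n)$, Lemma A.1 gives $i_n>2\min\{k_n,\kappa\}$ at a safe node. So successors of safe nodes are safe. Moreover, all descendants of a safe node are regular from a depth that depends only on $k_n$. This proves (1). It also proves (3), because (2.4) says that the root is safe.

At an unsafe node with $|n|\ge T_0$, we have $k_n<\kappa$ and
$$w_{z_n}(k_n)\le\bar f(k_n)<\bar d\lambda^{|n|+1}.\tag{A.2}$$
A history with no regular node has no safe node, so (A.2) proves (2). ∎

### A.2 Truncated equilibria

**Lemma A.2.**

1. *A $T$-equilibrium exists for any given terminal shares.*
2. *Let $t<T$, and let a target $\zeta_n$ be given for each date-$t$ node $n$. There is a $T$-equilibrium whose terminal shares equal a constant $\xi_n$ on the subtree of each such $n$, and for which one of the following holds at each such $n$: $p_n=\zeta_n$; or $\xi_n=0$ and $p_n>\zeta_n$; or $\xi_n=1$ and $p_n<\zeta_n$.*
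3. *Any sequence of $T$-equilibria with $T\to\infty$ has a subsequence that converges node by node to an equilibrium.*

*Proof.* Fix $\bar x$. For $y,i\in(0,K]$ and $x\in[0,\bar x]^Z$, evaluate $m$ at $(y,ir(i)+x)$ and put
$$p=\frac{\sum_sm_sx_s}{\sum_sm_sr_s(i)}\le\frac{\max_sx_s}{\underline r(i)}.\tag{A.3}$$
We use two facts.

(F1) Given $\omega>0$, there is $\eta\in(0,K)$ such that $i\le\eta$ and $y\ge\omega-i-p$ imply $\sum_sm_sr_s>1$. Indeed, for small $\eta$ we get $y\ge\omega/2$, while $c_s\le K+\bar x$. Assumption 2(2) then bounds $\sum_sm_s$ below, and $\underline r(\eta)\to\infty$ as $\eta\to0$.

(F2) Given $\eta>0$, there is $\eta'\in(0,K)$ such that $i\ge\eta$ and $y\le\eta'$ imply $\sum_sm_sr_s<1$. This follows from Assumption 2(1).

Given arbitrary $(i_n,y_n)\in(0,K]^2$ at dates before $T$, define prices backward from the terminal prices by (A.3). The resulting payoffs are bounded by some $\bar x$ that does not depend on these choices. Choose $\eta_t$ and $\eta_t'$ successively by (F1) and (F2), with $\omega=\underline w(k_0)$ at date $0$ and $\omega=\underline w(\eta_{t-1})$ afterward. On the box with factors $[\eta_{|n|},K]\times[\eta'_{|n|},K]$, consider the continuous map
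$$i_n\mapsto i_n+\sum_sm_{ns}r_s(i_n)-1,\qquad y_n\mapsto w_{z_n}(k_n)-i_n-p_n,$$
followed by projection onto the box. For part (2), add the coordinates $\xi_n\mapsto\xi_n+\zeta_n-p_n$, projected onto $[0,1]$.

Brouwer's theorem gives a fixed point. There $y_n\ge w_{z_n}(k_n)-i_n-p_n$, so (F1) excludes $i_n=\eta_{|n|}$. Hence $\sum_sm_{ns}r_s\ge1$, and (F2) gives $y_n>\eta'_{|n|}$. The budget constraint therefore holds with equality, so $i_n<K$ and $\sum_sm_{ns}r_s=1$. This proves (1) and (2).

In any $T$-equilibrium, payoffs are at most $K+\bar d$. So (F1) and (F2) give positive lower bounds on $i_n$ and $y_n$ that depend on $|n|$ but not on $T$. A diagonal argument proves (3). ∎

Let $\mathcal C$ be the set of temporary equilibria, together with their $(k,z)$, such that $k\in[\kappa,K]$ and $x_s\le w_s(i)+\bar f(\kappa)$ for all $s$. By Lemma A.1 and (F2), $\mathcal C$ is compact. On it, $y$, $i$, $c_s$, and $m_s$ are bounded and bounded away from zero. It contains the temporary equilibria at all regular nodes, as well as the Diamond temporary equilibria with $k\in[\kappa,K]$.

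### A.3 Proof of Proposition 2.2

By Lemma A.1, each $g_z$ maps $[\kappa,K]$ into itself. The functions $g_z$ and $\log m^*_{zs}$ are $C^1$. By Assumption 4, the logarithm of the product of state prices along any finite path has a Lipschitz constant in initial capital of at most $C\sum_t\chi^t$. The functions $\log B_T(\cdot,z)$ are therefore uniformly Lipschitz.

The $m^*_{zs}$ are bounded and bounded away from zero, so $B_{T+1}(k,z)$ is within a constant factor of $\sum_sB_T(K,s)$. Hence $\max B_T\le C\min B_T$, with extrema taken over $[\kappa,K]\times Z$. The maxima are submultiplicative in $T$ and the minima are supermultiplicative. Fekete's lemma gives a common growth rate $\rho$, with $\min B_T\le\rho^T\le\max B_T$. The interval can be enlarged to contain any given $k>0$, so the limit is the same for all $(k,z)$.

The functions $\rho^{-T}B_T$ are uniformly Lipschitz and take values in $[1/C,C]$. Their averages $h_N=N^{-1}\sum_{T<N}\rho^{-T}B_T$ satisfy $\mathcal Lh_N-\rho h_N\to0$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to the required $h$. ∎

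## Appendix B Proof of §3 results

### B.1 Proof of Lemma 3.1

On $\mathcal C$ we have $x_s\le p/m_s\le Cp$. We claim that also $|i-g_z(k)|\le Cp$.

If not, there is a sequence in $\mathcal C$ with $|i^j-g_z(k^j)|>jp^j$ and $z$ fixed. Then $p^j\to0$ and $x^j\to0$. Along a subsequence, $(k^j,i^j)\to(k,i)$ with $E_z(k,i)=1$, so $i=g_z(k)$. Near $(k,g_z(k),0,0)$, the implicit function theorem solves the Euler equation for capital as $i=\iota(k,p,x)$, where $\iota$ is $C^1$ and $\iota(\cdot,0,0)=g_z$. Thus $|i^j-g_z(k^j)|\le Cp^j$ for large $j$, a contradiction.

It follows that $(y,i,c)$ is within $Cp$ of its Diamond value. Since $h$ is Lipschitz and $m$ is Lipschitz on compact sets, at every regular node
$$\Big|\sum_sm_{ns}h_{ns}-\rho h_n\Big|\le C_0p_n.\tag{B.1}$$
Apply (B.1) at the descendants of $n$ of depth $j$, take present values, and use (2.3). ∎

### B.2 Proof of Theorem 1

Put $\rho_+=\max\{1,\rho\}$.

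**Lemma B.1.** *At every node, $\langle1\rangle_{n,j}\le C(j+1)\rho_+^j$. If $\lambda\rho<1$, there is $C_1$ such that $\sum_{j\ge1}\langle d\rangle_{n,j}\le C_1\lambda^{|n|}$.*

*Proof.* Let $H=h$ at regular nodes. At other nodes, let $H=\bar H:=\max h\cdot\max\{1,1/\underline r(K)\}$.

Consider a nonregular node with $|n|\ge T_0$. If $i_n\le\kappa$, then $\sum_sm_{ns}\le1/2$. If $i_n>\kappa$, its successors are regular and $\sum_sm_{ns}\le1/\underline r(K)$. In both cases $\sum_sm_{ns}H_{ns}\le\bar H$.

Together with (B.1) and (2.3), this gives $\langle H\rangle_{n,j+1}\le\rho_+\langle H\rangle_{n,j}+C_0K$ whenever $|n|\ge T_0$. Iterating proves the first claim for such nodes. For earlier nodes, use (A.1) for the first $T_0$ steps. The second claim follows because $\lambda\rho_+<1$. ∎

The next lemma is a Cass-type criterion that allows for collapse.

**Lemma B.2.** *An equilibrium is efficient if $\sum_j1/\langle1\rangle_{n,j}=\infty$ at every regular node $n$.*

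*Proof.* Suppose some feasible allocation is a Pareto improvement. By concavity, we may replace it by its average with the equilibrium allocation. Let $\Delta$ denote differences from the equilibrium, and put $\tau_n=-\Delta y_n-\Delta i_n\le K$.

Feasibility gives $\Delta c_{ns}\le f_s(i_n+\Delta i_n)-f_s(i_n)+\tau_{ns}$. Concavity of utility gives $\Delta y_n+\sum_sm_{ns}\Delta c_{ns}\ge0$. With (2.2) and concavity of $f_s$, these imply
$$\tau_n\le\sum_sm_{ns}\tau_{ns},\tag{B.2}$$
and the inequality is strict if the agents born at $n$ gain.

Feasible allocations are bounded because $f_z'(\infty)<1$. The averaged allocation is at least half the equilibrium one. At regular nodes, both allocations therefore lie in a fixed compact subset of the positive orthant, on which $U_z$ and $f_s$ are strongly concave. The slack in (B.2) is then at least a fixed multiple of $(\Delta y_n)^2+(\Delta i_n)^2$. So for some $a>0$, at all regular nodes,
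$$\tau_n+a\tau_n^2\le\sum_sm_{ns}\tau_{ns}.$$

Suppose $\tau_n>0$ at a regular node. Put $M_j=\langle\tau^+\rangle_{n,j}$ and $Q_j=\langle1\rangle_{n,j}$. The Cauchy–Schwarz inequality gives $M_{j+1}\ge M_j+aM_j^2/Q_j$. Since $M_j\le KQ_j$,
$$\frac1{M_j}-\frac1{M_{j+1}}\ge\frac a{(1+aK)Q_j}.$$
Summing over $j$ contradicts the hypothesis. Thus $\tau\le0$ at regular nodes.

At a nonregular node with $|n|\ge T_0$, either all successors are regular or $\sum_sm_{ns}\le1/2$. By (B.2), the supremum of $\tau^+$ over dates $t\ge T_0$ is at most half of itself, so it is zero. Applying (B.2) backward gives $\tau\le0$ everywhere.

For the initial old, $0\le\Delta c_0\le\tau_0$. Hence $\tau_0=0$ and they do not gain. By induction, (B.2) forces $\tau\equiv0$ and holds with equality at every node. So nobody gains, a contradiction. ∎

*Proof of Theorem 1.* In terms of $\rho$, the three cases are $\rho\le1$, $\lambda\rho<1<\rho$, and $\lambda\rho\ge1$.

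**Step 1: a bubbleless equilibrium exists if $\lambda\rho<1$.** With terminal shares $0$, a $T$-equilibrium has $p_0=\sum_{j\le T}\langle d\rangle_{0,j}$. By Lemma B.1, the terms are dominated by the summable sequence $C(j+1)(\lambda\rho_+)^j$. Any limit given by Lemma A.2(3) therefore has $p_0=v_0$.

If $\rho\le1$, then $\langle1\rangle_{n,j}\le C(j+1)$, so every equilibrium is efficient by Lemma B.2. This proves (a).

**Step 2: thin nodes.** From now on let $\rho>1$, and put $\rho_1=(1+\rho)/2$. Fix $\epsilon>0$ with
$$C_0\epsilon\le(\rho-1)/2,\qquad\epsilon\max h\le\underline w(\kappa).$$
Call a regular node *thin* if $p_n<\epsilon h_n$. At a thin node, (B.1) gives $\sum_sm_{ns}h_{ns}\ge\rho_1h_n$. Consequently
$$\min_s\frac{p_{ns}}{h_{ns}}\le\frac{\sum_sm_{ns}p_{ns}}{\sum_sm_{ns}h_{ns}}\le\frac1{\rho_1}\frac{p_n}{h_n}.\tag{B.3}$$
In particular, every thin node has a thin successor.

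**Step 3: without thin nodes, the equilibrium is efficient and the bubble persists.** At a regular node, $\epsilon\langle h\rangle_{n,j}\le\langle p\rangle_{n,j}\le K$. So $\langle1\rangle_{n,j}\le C$, and Lemma B.2 gives efficiency. Also $v_n\le C\lambda^{|n|}$, so $b_n\ge\epsilon\min h-C\lambda^{|n|}$.

**Step 4: with a thin node, both properties fail.** By (B.3), there is a history of regular nodes along which $b_t\le p_t\to0$. So the bubble does not persist.

Now keep investment fixed. At each regular node, transfer $\tau_n=\theta(\epsilon h_n-p_n)^+$ from the young to the old, where $\theta>0$. At a thin node,
$$\sum_sm_{ns}\tau_{ns}\ge\theta(\epsilon\rho_1h_n-p_n)=\tau_n+\theta\epsilon(\rho_1-1)h_n.$$
By compactness of $\mathcal C$, the agents born there gain at least $\theta/C-C\theta^2$, which is positive for small $\theta$. All other agents pay nothing. This is a Pareto improvement.

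**Step 5: an efficient equilibrium exists.** With terminal shares $1$, no terminal node is thin, by the choice of $\epsilon$. By (B.3), no node is thin. Take a limit as $T\to\infty$. A node that is regular in the limit is regular for all large $T$ along the subsequence, so it has $p_n\ge\epsilon h_n$. Step 3 applies.

**Step 6: indeterminacy.** Let $\lambda\rho<1$ and assume (2.4). For large $t$, all date-$t$ nodes are regular in all $T$-equilibria with $T>t$, and the interval $J_t=(C_1\lambda^t,\epsilon\min h)$ is nonempty. Apply Lemma A.2(2) with targets in $J_t$.

If $\xi_n=0$, then $p_n\le C_1\lambda^t<\zeta_n$ by Lemma B.1. If $\xi_n=1$, then $n$ is not thin, as in Step 5, so $p_n>\zeta_n$. Hence $p_n=\zeta_n$ at every date-$t$ node. In a limit equilibrium these nodes are thin and have $p_n>v_n$. This completes (b).

**Step 7: necessity.** Let $\lambda\rho\ge1$, and suppose $n$ is thin. Then $a:=C_0p_n/(\rho-1)\le h_n/2$. By (3.1),
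$$\langle h\rangle_{n,j+1}-a\ge\rho\big(\langle h\rangle_{n,j}-a\big),$$
so $\langle h\rangle_{n,j}\ge\rho^jh_n/2$. Therefore
$$p_n\ge v_n\ge\frac{\underline d\lambda^{|n|}h_n}{2\max h}\sum_{j\ge1}(\lambda\rho)^j=\infty,$$
which is absurd. So no node is thin, and Step 3 applies to every equilibrium.

If capital survives on some history, then $b_n>0$ at some node, and hence $b_0>0$. If it collapses on all histories, then $\sum_sm_{ns}\le1/2$ from date $T_0$ on, so $b_0=\lim_j\langle p\rangle_{0,j}=0$. This last argument holds for any $\rho$. ∎

Corollary 1 follows because, under (2.4), capital survives on all histories.

### B.3 Proof of Theorem 2

Fix the current state and drop its subscript. With $c_s=ir_s(i)+x_s$ and $\mu=\mu(c)$, define
$$\Phi(i,x)=\frac{\sum_s\pi_sc_s^{-\gamma}x_s}{\sum_s\pi_sc_s^{-\gamma}r_s(i)},\qquad\Psi(i,x)=V'(\mu)\mu^\gamma\sum_s\pi_sc_s^{-\gamma}r_s(i)=\frac{\mu V'(\mu)}{i+\Phi(i,x)}.$$
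A temporary equilibrium is a solution of $p=\Phi$, $u'(y)=\Psi$, and $y+i+p=w(k)$. Hats will denote a second temporary equilibrium in the same state.

**Lemma B.3.**

1. *$\Phi$ is strictly increasing in each $x_s$. It is nondecreasing in $i$, strictly so if $x\ne0$. For $\theta\ge1$, $\Phi(i,\theta x)\le\theta\Phi(i,x)$.*
2. *If $\hat i\ge i$ and $\hat x\ge x$, then $\hat p\ge p$ and $\hat y\ge y$. Moreover, $\hat k>k$ unless $(\hat i,\hat x)=(i,x)$.*

*Proof.* Regard $i$, $r$, and $x$ as independent variables. Since $\gamma\le1$, the term $c_s^{-\gamma}x_s$ is strictly increasing in $x_s$ and nonincreasing in $r_s$. The term $c_s^{-\gamma}r_s$ is nonincreasing in $x_s$ and nondecreasing in $r_s$, strictly so if $x_s>0$. Thus $\Phi$ rises strictly with each $x_s$. It is nonincreasing in $r$, and it rises strictly when all $r_s$ fall and $x\ne0$.

For fixed $r$, $\Phi$ is an average of the ratios $x_s/r_s$ with weights $\pi_sr_s^{1-\gamma}(i+x_s/r_s)^{-\gamma}$. Raising $i$ multiplies these weights by a nondecreasing function of $x_s/r_s$, so the average does not fall. Also, $\Phi$ is homogeneous of degree one in $(i,x)$ for fixed $r$. Hence $\Phi(i,\theta x)=\theta\Phi(i/\theta,x)\le\theta\Phi(i,x)$ at fixed $r$. Since each $r_s(i)$ is strictly decreasing, (1) follows.

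By Assumption 5, $\mu^\gamma V'(\mu)$ is nonincreasing and $\mu V'(\mu)$ is nondecreasing. The first formula for $\Psi$ shows that it is nonincreasing in $(i,x)$ for fixed $r$. The second shows that it is nondecreasing in $r$. So $\Psi(i,x)$ is nonincreasing, and (2) follows from (1) and the budget constraint. ∎

Call $\varphi$ *admissible* for state $s$ if, on $(0,K]$, we have $0\le\varphi\le w_s$ and both $\varphi$ and $w_s-\varphi$ are nondecreasing.

**Lemma B.4 (Comparison).** *Consider two temporary equilibria at the same $(k,z)$. Suppose $x_s\le\varphi_s(i)+d_s$ and $\hat x_s\ge\varphi_s(\hat i)+d_s$ for all $s$, where each $\varphi_s$ is admissible and $d_s\ge0$. Then either the two coincide, or $\hat i<i$ and $\hat p>p$.*

*Proof.* If $\hat i\ge i$, then $\hat x\ge x$, and the two coincide by Lemma B.3(2).

Let $\hat i<i$. If $\hat y\le y$, the budget constraint gives $\hat p>p$. So suppose $\hat y>y$. Admissibility gives $x_s-\hat x_s\le w_s(i)-w_s(\hat i)$, and hence
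$$c_s-\hat c_s\le f_s(i)-f_s(\hat i)<r_s(\hat i)(i-\hat i).$$
By concavity of $\mu$ and the Euler equation, $V'(\hat\mu)(\mu-\hat\mu)<(i-\hat i)u'(\hat y)$. Because $V'$ is nonincreasing and $\mu V'(\mu)$ is nondecreasing,
$$\mu V'(\mu)-\hat\mu V'(\hat\mu)\le V'(\hat\mu)(\mu-\hat\mu)^+<(i-\hat i)u'(\hat y).$$
Using $(i+p)u'(y)=\mu V'(\mu)$ for both temporary equilibria, we obtain
$$(i+p)u'(\hat y)\le(i+p)u'(y)<(\hat i+\hat p)u'(\hat y)+(i-\hat i)u'(\hat y).$$
Thus $p<\hat p$. ∎

**Step 1: extremal price functions.** Fix $T$ and a common terminal share $\xi\in\{0,1\}$. We claim that the economy starting at node $n$ with capital $k\le K$ has a unique $T$-equilibrium, and that its initial price $P_n^{T,\xi}(k)$ is admissible.

This holds at date $T$. Suppose it holds at the successors of $n$, so that $x_s=P^{T,\xi}_{ns}(i)+d_{ns}$. Lemma A.2 gives existence. Lemma B.4, applied in both directions, gives uniqueness. If $\hat k>k$, Lemma B.3(2) excludes $\hat i\le i$. So $\hat i>i$ and $\hat x\ge x$, and then $\hat p\ge p$ and $\hat y+\hat i\ge y+i$. This is admissibility.

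By Lemma B.4 and backward induction, every $T$-equilibrium satisfies $P^{T,0}_n(k_n)\le p_n\le P_n^{T,1}(k_n)$. So $P^{T,0}_n$ increases and $P^{T,1}_n$ decreases with $T$. Their limits $\underline P_n$ and $\bar P_n$ are admissible, and every equilibrium satisfies
$$\underline P_n(k_n)\le p_n\le\bar P_n(k_n).$$

Admissible functions are equicontinuous. By Lemma A.2(3), from every $(n,k)$ there is therefore an equilibrium whose prices are given by $\bar P$ at all nodes, and another whose prices are given by $\underline P$. Each is unique by Lemma B.4. These are the upper and lower equilibria. Put $\underline p_0=\underline P_0(k_0)$ and $\bar p_0=\bar P_0(k_0)$. For a target strictly between these values, Lemma A.2(2) with $t=0$ gives $T$-equilibria that attain it. So the initial prices form the interval $[\underline p_0,\bar p_0]$.

**Step 2: gaps.** Given an equilibrium, let $(p_n^-,p_n^+)$ be $(p_n,\bar P_n(k_n))$ at all nodes or $(\underline P_n(k_n),p_n)$ at all nodes. Call $\delta_n=p_n^+-p_n^-$ the *upper gap* or the *lower gap*, respectively.

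At node $n$, compare the given temporary equilibrium with the extremal one at the same $k_n$, and put hats on the one with price $p_n^+$. Lemma B.4 applies and gives $\hat i\le i$. Since the extremal price functions are nondecreasing, $\hat x_s\le p^+_{ns}+d_{ns}$ and $x_s\ge p^-_{ns}+d_{ns}$. Three facts follow.

(G1) *If $\delta_n=0$, then $\delta_{ns}=0$ for all $s$.* Indeed, the two temporary equilibria then coincide. It follows that each endpoint of the interval belongs to only one equilibrium.

(G2) *If $\theta\ge1$ and $p^+_{ns}+d_{ns}\le\theta(p^-_{ns}+d_{ns})$ for all $s$, then $p_n^+\le\theta p_n^-$.* Indeed, $\hat x\le\theta x$, so
$$p_n^+=\Phi(\hat i,\hat x)\le\Phi(\hat i,\theta x)\le\Phi(i,\theta x)\le\theta\Phi(i,x)=\theta p_n^-.\tag{B.4}$$

(G3) *If $\delta_n\le C\lambda^{|n|}$ for all $n\ne0$, then $\delta\equiv0$.* For $\lambda=0$, use (G2) with $\theta=1$. For $\lambda>0$, we have $\delta_n\le Cd_n$, so $\vartheta=\sup_{n\ne0}\delta_n/(p_n^-+d_n)$ is finite. By (G2), $\delta_n\le\vartheta p_n^-$ at every node. If $\vartheta>0$, these two bounds give $\vartheta\le(1/\vartheta+1/C)^{-1}<\vartheta$. Hence $\vartheta=0$.

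**Step 3: bubbleless equilibria.** If $\lambda\rho<1$, a bubbleless equilibrium has $p_n\le C_1\lambda^{|n|}$ by Lemma B.1. Its lower gap vanishes by (G3). In view of Theorem 1, the lower equilibrium is thus bubbleless, and no other equilibrium is.

**Step 4: efficient equilibria when $\rho>1$.** An efficient equilibrium has no thin node. If it has regular nodes, then $\theta=\sup\bar P_n(k_n)/p_n$, taken over them, is finite.

Take regular nodes along which the ratio tends to $\theta$. Both temporary equilibria at these nodes lie in $\mathcal C$, so we may pass to a limit. We obtain two temporary equilibria at the same $(k,z)$ with $\hat i\le i$, $\hat x\le\theta x$, and $\hat p=\theta p>0$. All the inequalities in (B.4) are then equalities. Lemma B.3(1) gives $\hat x=\theta x$ and $\hat i=i$, and Lemma B.3(2) forces $\theta=1$.

So the upper gap vanishes at regular nodes. By (G2) and backward induction, it vanishes at safe nodes. At unsafe nodes it is at most $C\lambda^{|n|}$, by (A.2) and because only finitely many nodes precede $T_0$. By (G3) it vanishes everywhere. Since an efficient equilibrium exists, the upper equilibrium is efficient, and no other equilibrium is.

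**Step 5: uniqueness when $\rho\le1$.** By (G3), it suffices to show that $p_n\le C\lambda^{|n|}$ in every equilibrium. Put
$$m^\circ_s(i)=\frac{\pi_sr_s(i)^{-\gamma}}{\sum_{s'}\pi_{s'}r_{s'}(i)^{1-\gamma}}.$$
This function is strictly increasing, and $m^*_{zs}(k)=m^\circ_s(g_z(k))$. Letting $\theta\to\infty$ in $\Phi(i,x)\le\theta\Phi(i,x/\theta)$ gives $\Phi(i,x)\le\sum_sm^\circ_s(i)x_s$.

By Lemma B.3(2), $g_z$ is increasing, and any temporary equilibrium has $i\le g_z(k)$, strictly if $x\ne0$. Hence each $B_T$ is nondecreasing in $k$, and so is the function $h$ constructed in §A.3. On $\mathcal C$ we therefore have
$$\sum_sm^\circ_s(i)h(i,s)\le\rho h(k,z)\le h(k,z),\tag{B.5}$$
and the first inequality is strict if $x\ne0$.

Let $a_t$ be the maximum of $p_n/h_n$ over regular date-$t$ nodes, or $0$ if there are none. By (B.5), $a_t\le a_{t+1}+C\lambda^t$. As $a_t$ is bounded, it converges to some $a\ge0$, and $a_t\le a+C\lambda^t$.

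Suppose $a>0$. Passing to a limit along maximizing nodes gives a point of $\mathcal C$ with $p=ah(k,z)>0$ and $x_s\le ah(i,s)$. Then $x\ne0$, and (B.5) gives $p<ah(k,z)$, a contradiction. Thus $p_n\le C\lambda^{|n|}$ at regular nodes.

For $t\ge T_0$, let $a_t'$ be the largest price at a nonregular date-$t$ node, or $0$ if there is none. At such a node, either all successors are regular or $\sum_sm_{ns}\le1/2$. Hence $a'_t\le C\lambda^t+a'_{t+1}/2$. Since $a_t'\le K$, iteration gives $a_t'\le2C\lambda^t$. The finitely many nodes before $T_0$ affect only the constant.

**Step 6: the three cases.** If $R\ge G$, Steps 3 and 5 give case 1. Let $R<G$. By Step 4 and (G1), $\underline p_0=\bar p_0$ holds exactly when the lower equilibrium is efficient, and the equilibrium is then unique.

If capital collapses on all histories of the lower equilibrium, it is efficient by Lemma B.2 and bubbleless by Step 7 of §B.2. This is case 1. Otherwise, Theorem 1(c) gives case 2 when $R\le G_d$. When $G_d<R$, the lower equilibrium is bubbleless by Step 3 and hence inefficient by Theorem 1(b). This is case 3.

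**Step 7: convergence.** Let $R<G$. The function $P^*$ is the upper price function of the economy without dividends, so it is continuous in $k$. It is positive by Theorem 1(b).

In the efficient equilibrium, take any regular nodes $n_j$ with $|n_j|\to\infty$, $z_{n_j}=z$, and $k_{n_j}\to k$. By compactness of $\mathcal C$, a subsequence of their continuations converges to an equilibrium without dividends from $(k,z)$. In this limit $p\ge\epsilon h$ at all nodes, so $\langle1\rangle_{n,j}\le C$ and Lemma B.2 shows that it is efficient. Its initial price is therefore $P^*(k,z)$. Since the nodes $n_j$ were arbitrary, the convergence is uniform. ∎

## References

Abel, A. B., N. G. Mankiw, L. H. Summers, and R. J. Zeckhauser (1989). Assessing dynamic efficiency: Theory and evidence. *Review of Economic Studies* 56.

Abel, A. B. and S. Panageas (2025). Running primary deficits forever in a dynamically efficient economy: Feasibility and optimality. *Econometrica* 93.

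Aiyagari, S. R. and D. Peled (1991). Dominant root characterization of Pareto optimality and the existence of optimal equilibria in stochastic overlapping generations models. *Journal of Economic Theory* 54.

Balasko, Y. and K. Shell (1980). The overlapping-generations model, I: The case of pure exchange without money. *Journal of Economic Theory* 23.

Barbie, M. and M. Hillebrand (2018). Bubbly Markov equilibria. *Economic Theory* 66.

Blanchard, O. (2019). Public debt and low interest rates. *American Economic Review* 109.

Blanchard, O. and P. Weil (2001). Dynamic efficiency, the riskless rate, and debt Ponzi games under uncertainty. *Advances in Macroeconomics* 1.

Bloise, G. and P. Reichlin (2023). Low safe interest rates: A case for dynamic inefficiency? *Review of Economic Dynamics* 51.

Bosi, S., C. Le Van, and N.-S. Pham (2025). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230.

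Cass, D. (1972). On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization. *Journal of Economic Theory* 4.

Chattopadhyay, S. and P. Gottardi (1999). Stochastic OLG models, market structure, and optimality. *Journal of Economic Theory* 89.

Diamond, P. A. (1965). National debt in a neoclassical growth model. *American Economic Review* 55.

Hansen, L. P. and J. A. Scheinkman (2009). Long-term risk: An operator approach. *Econometrica* 77.

Hirano, T. and A. A. Toda (2025a). Bubble necessity theorem. *Journal of Political Economy* 133.

Hirano, T. and A. A. Toda (2025b). Land and infinite debt rollover. arXiv:2508.16002.

Pham, N.-S. and A. A. Toda (2025). Global characterization of equilibria in Tirole's (1985) model with a dividend-paying asset. arXiv:2501.16560.

Pham, N.-S. and A. A. Toda (2026). Comment on "Asset bubbles and overlapping generations." *Econometrica*. arXiv:2507.12477.

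Tirole, J. (1985). Asset bubbles and overlapping generations. *Econometrica* 53.
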